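\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}

\title{Hamming Graphs, Random Codes, and\\ Extremal Numbers of Nodal Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2004, B\i y\i ko\u{g}lu, Hordijk, Leydold, Pisanski, and Stadler raised the problem of finding the minimal and maximal numbers of nodal domains in each Laplacian eigenspace of the hypercube. In this paper, we determine the exponential growth rate of the maximal number, throughout the spectrum and for all Hamming graphs. For the eigenvalue $2k$ of the $n$-cube with $k/n\to\alpha\in(0,\frac12]$, the maximal number of strong, or of weak, nodal domains is $2^{n}\exp\big(-n\,h(\frac12-\sqrt{\alpha(1-\alpha)})+o(n)\big)$, where $h$ is the binary entropy function. For $k\to\infty$ and $k=o(n)$ it is $e^{(2+o(1))k}$. Thus the bound obtained from the Faber--Krahn inequality by Pleijel's argument is attained on the exponential scale. Our main tool turns a family of separated vertex sets, here supplied by a random code, into nodal domains of an exact eigenfunction on a Cartesian power. We also show that the minimal number of strong nodal domains in the top eigenspace of the ternary Hamming graph $H(n,3)$, $n\ge2$, is three. This case was left open by Valyuzhenich and Vorob'ev.
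\end{abstract}

\section{Introduction}

Courant's theorem \cite{CH} bounds the number of nodal domains of an eigenfunction by the position of its eigenvalue in the spectrum. Pleijel \cite{Pleijel} found a bound of a different nature. By the Faber--Krahn inequality no nodal domain can be too small, and so there cannot be too many of them. For planar membranes this is asymptotically better than Courant's bound. It is much harder to tell how good such a bound is. The extremal sets of the Faber--Krahn inequality would have to fill the space efficiently, and they would also have to be the nodal domains of one eigenfunction.

The discrete form of Courant's theorem is due to Davies, Gladwell, Leydold, and Stadler \cite{DGLS}. On a connected graph, an eigenfunction of the $j$-th Laplacian eigenvalue, of multiplicity $r$, has at most $j$ weak and at most $j+r-1$ strong nodal domains. When $r$ is large, the nodal count may vary widely within one eigenspace. B\i y\i ko\u{g}lu, Hordijk, Leydold, Pisanski, and Stadler \cite{BHLPS} posed the problem of computing its minimum and its maximum, and took the hypercube $Q_n$ as their main case; see also the book \cite{BLS}. The eigenfunctions of $Q_n$ with eigenvalue $2k$ are the homogeneous multilinear polynomials of degree $k$ on $\{\pm1\}^n$. The question is therefore into how many connected pieces the sign of such a polynomial can cut the cube.

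The minimum is now well understood. It was conjectured in \cite{BHLPS} that two strong nodal domains can be achieved for all $1\le k\le n-2$. Valyuzhenich and Vorob'ev \cite{VV} proved this for $k$ up to about $2n/3$, and He and Zhao \cite{HZ} recently proved it in full. For the Hamming graphs $H(n,q)$ with $q\ge3$, the minimum was found in \cite{VV} for every eigenspace except the top one of $H(n,3)$.

Much less is known about the maximum. A monomial of degree $k$ has $2^k$ nodal domains, while the theorem of \cite{DGLS} allows $\sum_{i\le k}\binom ni$ strong ones. The Courant type bound was improved for hypercubes in \cite{BHLPS}, where small dimensions were also explored numerically. To our knowledge, the order of growth of the maximum has remained unknown.

In this paper, we determine this growth on the exponential scale for every Hamming graph (Theorem \ref{thm:main}). For the hypercube the answer reads as follows. Let $h(\delta)=-\delta\log\delta-(1-\delta)\log(1-\delta)$, where all logarithms are natural, and put
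\begin{equation}\label{eq:R2}
R_2(\alpha)=\begin{cases}\log2-h\big(\tfrac12-\sqrt{\alpha(1-\alpha)}\big),&0\le\alpha\le\tfrac12;\\ \log 2,&\tfrac12\le\alpha\le1.\end{cases}
\end{equation}
Then the maximal number of strong, or of weak, nodal domains for the eigenvalue $2k$ of $Q_n$ is
\[\exp\big((1+o(1))\,nR_2(k/n)\big)\qquad\text{as }k\to\infty,\]
uniformly in $n\ge k$. In particular, it is $e^{(2+o(1))k}$ when $k=o(n)$, and it is already $2^{n-o(n)}$ in the middle of the spectrum.

The upper bound is Pleijel's argument applied to known inequalities. The Faber--Krahn problem for the cube was posed by Friedman and Tillich \cite{FT} and solved asymptotically by Samorodnitsky \cite{Sam}, through a nonlinear logarithmic Sobolev inequality. Such inequalities for $q\ge3$ are due to Gu and Polyanskiy \cite{GP}. Our contribution is the matching lower bound, which has two steps.

First, Shannon's random coding argument \cite{Shannon} packs nearly extremal sets into the graph with no loss on the exponential scale (Proposition \ref{prop:code}). Second, we prove a lifting theorem (Theorem \ref{thm:lift}). From $N$ separated sets it produces an exact eigenfunction on the $T$-th Cartesian power with $N^{T-o(T)}$ nodal domains, and with the eigenvalue that the sets predict. The natural candidate is the spectral projection of a tensor power of the Dirichlet ground states. We can control its sign only at vertices with typical empirical distribution, so its nodal domains might merge elsewhere. We prevent this by a quadratic correction, which surrounds each domain with negative values inside the typical region. Trapping a nodal domain by a barrier is a familiar device, see, e.g., Nazarov and Sodin \cite{NS}. The asymptotic analysis that we use is that of the local central limit theorem.

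We also settle the case of the minimum problem that was left open in \cite{VV}. For all $n\ge2$, the minimal number of strong nodal domains in the top eigenspace of $H(n,3)$ is three (Theorem \ref{thm:ternary}).

The rest of the paper is arranged as follows. Section \ref{sec:pre} fixes the notation and introduces the rate function. In Section \ref{sec:code}, we construct large separated families. In Section \ref{sec:lift}, we prove the lifting theorem. Section \ref{sec:max} treats the maximal number of nodal domains, and Section \ref{sec:min} the minimal number on $H(n,3)$.

\section{Preliminaries}\label{sec:pre}

Fix an integer $q\ge2$. The Hamming graph $H(n,q)$ has vertex set $\Z_q^n$, and $x\sim y$ if $x$ and $y$ differ in exactly one coordinate. Thus $Q_n=H(n,2)$. A \emph{line} is a set of $q$ vertices obtained by fixing all coordinates but one. We use the standard inner product and the operator
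\[(Lf)(x)=\frac1q\sum_{y\sim x}\big(f(x)-f(y)\big),\qquad\text{that is,}\qquad L=\sum_{t=1}^n(I-E_t),\]
where $E_t$ averages over the $t$-th coordinate. The $E_t$ are commuting orthogonal projections, so the eigenvalues of $L$ are $0,1,\ldots,n$. A real function $f\ne0$ with $Lf=kf$ is an \emph{eigenfunction of level $k$}. Its eigenvalue for the usual graph Laplacian is $qk$. It has level $n$ if and only if it sums to zero on every line.

\begin{definition}[\cite{DGLS}]
A \emph{strong nodal domain} of $f$ is a connected component of the subgraph induced on $\{f>0\}$ or on $\{f<0\}$. A \emph{weak nodal domain} is a connected component of the subgraph induced on $\{f\ge0\}$ or on $\{f\le0\}$ on which $f$ is not identically zero.
\end{definition}

Let $S_q(n,k)$ and $W_q(n,k)$ be the maximal numbers of strong and of weak nodal domains of an eigenfunction of level $k$ on $H(n,q)$. Every level contains a nowhere zero eigenfunction, namely the tensor product of $k$ copies of $(q-1,-1,\ldots,-1)$ and $n-k$ constants. For a nowhere zero function the two kinds of nodal domains agree. Let $M_q(n,k)$ be the maximal number of nodal domains of a nowhere zero eigenfunction of level $k$, with $M_q(0,0)=1$. Each weak nodal domain contains a strong one of the same sign, so
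\begin{equation}\label{eq:order}
1\le M_q(n,k)\le W_q(n,k)\le S_q(n,k).
\end{equation}

\begin{lemma}\label{lem:product}
We have $M_q(n+n',k+k')\ge M_q(n,k)\,M_q(n',k')$ and $M_q(n,n)\ge q^{n-1}$.
\end{lemma}

\begin{proof}
Let $f$ and $g$ be nowhere zero eigenfunctions of levels $k$ and $k'$. Then $f\otimes g$ has level $k+k'$. It keeps its sign along an edge exactly when the factor whose argument changes does. Hence its nodal domains are the products of those of $f$ and $g$.

The function equal to $q-1$ where $x_1+\cdots+x_n=0$ and to $-1$ elsewhere has level $n$. Its $q^{n-1}$ positive vertices are pairwise non-adjacent.
\end{proof}

For a probability vector $p$ on $\Z_q$ with Shannon entropy $H(p)$, put
\[e(p)=\langle L\sqrt p,\sqrt p\,\rangle=1-\frac1q\Big(\sum_{a}\sqrt{p_a}\Big)^2,\qquad d(p)=\log q-H(p).\]

\begin{definition}[Rate function]\label{def:rate}
For $0\le\alpha\le1$, we define
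\[R_q(\alpha):=\sup\Big\{\sum_j\pi_j\,d(p_j):\ \sum_j\pi_j\,e(p_j)\le\alpha\Big\},\]
where the supremum runs over finitely many probability vectors $p_j$ on $\Z_q$ and weights $\pi_j\ge0$ with sum $1$.
\end{definition}

The logarithmic Sobolev constant of the complete graph was computed by Diaconis and Saloff-Coste \cite[Theorem A.1]{DSC}. In our notation, their result says that
\begin{equation}\label{eq:rho}
\rho_q:=\sup_{p\text{ not uniform}}\frac{d(p)}{e(p)}=\begin{cases}2,&q=2;\\ \frac{q}{q-2}\log(q-1),&q\ge3.\end{cases}
\end{equation}

\begin{lemma}\label{lem:rate}
The function $R_q$ is continuous, concave, nondecreasing, and positive on $(0,1]$. It equals $\log q$ on $[1-\frac1q,1]$. We have $R_q(\alpha)\le\rho_q\alpha$, and $R_q(\alpha)/\alpha\to\rho_q$ as $\alpha\downarrow0$. For $q=2$, it is given by \eqref{eq:R2}.
\end{lemma}

\begin{proof}
Concavity, monotonicity, and the bounds $R_q(\alpha)\le\min\{\log q,\rho_q\alpha\}$ follow from the definition. A point mass has $e=1-\frac1q$ and $d=\log q$. Together with concavity, this gives the values on $[1-\frac1q,1]$, positivity, and continuity. The quotient $R_q(\alpha)/\alpha$ is nonincreasing, and its supremum is $\rho_q$ because $R_q(e(p))\ge d(p)$.

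For $q=2$ and $p=(1-\delta,\delta)$ with $\delta\le\frac12$, we have $e=\frac12-\sqrt{\delta(1-\delta)}$ and $d=\log2-h(\delta)$. The first relation is equivalent to $\delta=\frac12-\sqrt{e(1-e)}$. Write $1-2\delta=\tanh\tau$. Then $e=\frac12(1-1/\cosh\tau)$, and the derivative of $d$ with respect to $e$ is $2\tau/\sinh\tau$, which is positive and decreasing. So the function in \eqref{eq:R2} is concave and nondecreasing, and it coincides with the supremum by Jensen's inequality.
\end{proof}

The \emph{Dirichlet eigenvalue} $\lambda(D)$ of a nonempty vertex set $D$ is the minimum of $\langle Lg,g\rangle/\|g\|^2$ over all $g\ne0$ supported in $D$. It is the smallest of the Dirichlet eigenvalues of the connected components of $D$. If $D$ is connected, the Perron--Frobenius theorem shows that the minimizer is unique up to scaling and can be taken positive on $D$.

\section{Separated families from random codes}\label{sec:code}

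\begin{definition}
A \emph{separated family} in $H(m,q)$ is a family $D_1,\ldots,D_N$ of nonempty connected vertex sets, pairwise at distance at least $2$, all contained in $\{x:x_m=0\}$.
\end{definition}

The condition on the last coordinate costs nothing on the exponential scale. It will be needed in Lemma \ref{lem:decay}.

\begin{proposition}\label{prop:code}
Let $\alpha\in(0,1]$ and $\eta>0$. For all large $m$, there is a separated family $D_1,\ldots,D_N$ in $H(m,q)$ with
\[\log N\ge m\big(R_q(\alpha)-\eta\big),\qquad\text{and}\qquad\lambda(D_c)\le m(\alpha+\eta)\ \text{ for all }c.\]
\end{proposition}

\begin{proof}
Choose $\pi_j,p_j$ as in Definition \ref{def:rate} with $b:=\sum_j\pi_jd(p_j)>\max\{0,R_q(\alpha)-\eta/2\}$. Fix $0<\xi<\min\{b/2,\eta/8\}$, and let $\ell=m-1\to\infty$. Let $g$ be a tensor product of $\ell$ factors, of which $\pi_j\ell+O(1)$ are equal to $\sqrt{p_j}$. Then $\|g\|=1$ and $\langle Lg,g\rangle\le\ell\alpha+O(1)$.

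If $X$ has law $g^2$, then $-\log g(X)^2$ is a sum of $\ell$ independent bounded variables, with mean $\ell(\log q-b)+O(1)$. By Chebyshev's inequality, the set
\[A:=\{x\in\Z_q^\ell:\ g(x)^2\ge q^{-\ell}e^{\ell(b-\xi)}\}\]
has $g^2$-measure $1-o(1)$. The set $A^+$ of vertices within distance $1$ of $A$ satisfies
\[|A^+|\le q\ell\,|A|\le q\ell\cdot q^\ell e^{-\ell(b-\xi)}.\]

Put $N=\lceil e^{\ell(b-2\xi)}\rceil$, and choose $z_1,\ldots,z_{2N}\in\Z_q^\ell$ independently and uniformly. The sets
\[B_c:=(z_c+A)\setminus\bigcup_{c'\ne c}(z_{c'}+A^+)\]
are pairwise at distance at least $2$. Let $g_c=g(\cdot-z_c)$. The expected $g_c^2$-measure of the complement of $B_c$ is at most
\[o(1)+2N|A^+|q^{-\ell}\le o(1)+4q\ell e^{-\xi\ell}=o(1).\]
Hence, for some choice of the $z_c$, there are $N$ indices $c$ with $\|g_c-g_c\mathbf 1_{B_c}\|=o(1)$, uniformly in $c$. Since $\|L\|=\ell$, the Rayleigh quotient of $g_c\mathbf 1_{B_c}$ is at most $\ell(\alpha+o(1))$ for these indices. Tensoring with the point mass at $0\in\Z_q$ adds $1-\frac1q$ to the Rayleigh quotient. Let $D_c$ be a component of $B_c\times\{0\}$ with the smallest Dirichlet eigenvalue. These $N$ sets have the required properties.
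\end{proof}

\section{From separated families to nodal domains}\label{sec:lift}

In this section, we prove the following lifting theorem.

\begin{theorem}\label{thm:lift}
Let $D_1,\ldots,D_N$ be a separated family in $H(m,q)$, and let $\bar\lambda=\frac1N\sum_c\lambda(D_c)$. There is a constant $C$ such that, for every sufficiently large multiple $T$ of $N$, there is an integer $k$ with $T\bar\lambda<k\le T\bar\lambda+C$ and
\[M_q(mT,k)\ge\frac{T!}{((T/N)!)^N}\ge\frac{N^T}{(T+1)^N}.\]
\end{theorem}

Throughout the section, constants, including those in $O(\cdot)$, depend only on $q$, $m$, and the family. In particular, they do not depend on $T$ or $k$.

\subsection{Cells and empirical distributions}

Let $V=\Z_q^m$ and $D=\bigcup_cD_c$, and write $\lambda(v)=\lambda(D_c)$ for $v\in D_c$. Let $u_c$ be the positive Dirichlet minimizer on $D_c$ with $\|u_c\|^2=1/N$, and put $u=\sum_cu_c$. Complete the functions $\sqrt Nu_c$ to an orthonormal basis of the real functions supported in $D$ by $\psi_1,\ldots,\psi_J$, where each $\psi_j$ is an eigenfunction of the compression of $L$ to one of the sets $D_c$. No edge joins two different sets $D_c$. Therefore
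\begin{equation}\label{eq:local}
(Lu)(v)=\lambda(v)u(v),\qquad(L\psi_j)(v)=(\lambda(v)+\gamma_j)\psi_j(v)\qquad\text{for all }v\in D,
\end{equation}
where $\gamma_j>0$ since the lowest eigenvalue on $D_c$ is simple. Put $\gamma=\min\{1,\gamma_1,\ldots,\gamma_J\}$. If $J=0$, all sums over $j$ below are empty.

We identify the vertex set of $H(mT,q)$ with $V^T$. A word $w\in\{1,\ldots,N\}^T$ is \emph{balanced} if every letter occurs $T/N$ times. Its \emph{cell} is
\[\mathcal C_w:=D_{w_1}\times\cdots\times D_{w_T}.\]
Only balanced words will be used. Different cells are disjoint, and $\sum_t\lambda(x_t)=T\bar\lambda$ for every $x$ in a cell. For such $x$, we set
\[X_j(x)=\frac1T\sum_{t=1}^T\frac{\psi_j(x_t)}{u(x_t)},\qquad\Delta(x)=\sum_jX_j(x)^2,\qquad\Gamma(x)=\sum_j\gamma_jX_j(x)^2\ge\gamma\Delta(x).\]

Let $\nu_x$ be the empirical distribution of $x_1,\ldots,x_T$. The function $(\nu_x-u^2)/u$ on $D$ is orthogonal to each $u_c$, because $\nu_x(D_c)=1/N$. Its inner product with $\psi_j$ is $X_j(x)$. By Parseval's identity and the Cauchy--Schwarz inequality,
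\begin{equation}\label{eq:chi}
\Delta(x)=\sum_{v\in D}\frac{(\nu_x(v)-u(v)^2)^2}{u(v)^2},\qquad\text{and}\qquad\sum_{v\in D}|\nu_x(v)-u(v)^2|\le\sqrt{\Delta(x)}.
\end{equation}

Let $U_\theta=e^{\ii\theta L}$, a unitary operator on the functions on $V$. For $v\in D$, define
\[a(v,\theta):=e^{-\ii\lambda(v)\theta}\,\frac{(U_\theta u)(v)}{u(v)}.\]
By \eqref{eq:local}, the linear term of its Taylor expansion vanishes, so that
\begin{equation}\label{eq:taylor}
a(v,\theta)=1-\tfrac12\sigma(v)\theta^2+O(|\theta|^3),\qquad\sigma(v)=\frac{((L-\lambda(v))^2u)(v)}{u(v)}\in\mathbb R.
\end{equation}

\begin{lemma}\label{lem:decay}
There are constants $\eps\in(0,1)$ and $c_0>0$ such that, for every $x$ in a cell with $\Delta(x)\le2\eps$, we have
\begin{itemize}
\item[(i)] $\sum_t\sigma(x_t)\ge c_0T/2$;
\item[(ii)] $\prod_{t\in\mathcal I}|a(x_t,\theta)|\le e^{3/2}e^{-c_0T\theta^2/4}$ for all $|\theta|\le\pi$ and all $\mathcal I\subset\{1,\ldots,T\}$ with $|\mathcal I|\ge T-3$.
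\end{itemize}
\end{lemma}

\begin{proof}
The function $u$ is the tensor product of a unit vector in the first $m-1$ coordinates with the point mass at $0$ in the last one. The operator $U_\theta$ acts on the coordinates separately, and $D\subset\{v_m=0\}$. Hence, with $c_0=4(q-1)/(\pi q)^2$,
\begin{align*}
\sum_{v\in D}u(v)^2|a(v,\theta)|^2&\le\sum_{v:\,v_m=0}|(U_\theta u)(v)|^2=\Big|\frac{1+(q-1)e^{\ii\theta}}q\Big|^2\\
&=1-\frac{4(q-1)}{q^2}\sin^2\frac\theta2\le1-c_0\theta^2.
\end{align*}
By \eqref{eq:taylor}, we have $\big||a(v,\theta)|^2-1\big|\le C_1\theta^2$ for some constant $C_1$. Choose $\eps\in(0,1)$ with $C_1\sqrt{2\eps}\le c_0/2$. Then \eqref{eq:chi} gives
\[\frac1T\sum_t\big(|a(x_t,\theta)|^2-1\big)=\sum_{v\in D}\nu_x(v)\big(|a(v,\theta)|^2-1\big)\le-\frac{c_0}2\theta^2.\]
Dividing by $\theta^2$ and letting $\theta\to0$ proves (i). For (ii), use $|a|\le\exp\big((|a|^2-1)/2\big)$, and note that each omitted term $|a|^2-1$ is at least $-1$.
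\end{proof}

\subsection{The eigenfunction and its signs}

For $t\ne t'$, let $\Psi_{j,t,t'}$ be the tensor product with $\psi_j$ in the positions $t$ and $t'$, and with $u$ in the other $T-2$ positions. With $\eps$ from Lemma \ref{lem:decay}, we define
\[\Psi:=\eps\,u^{\otimes T}-\frac1{T^2}\sum_j\sum_{t\ne t'}\Psi_{j,t,t'}.\]
On a cell, $\Psi=(\eps-\Delta+O(1/T))\,u^{\otimes T}$. For an integer $k$, let $F$ be the orthogonal projection of $\Psi$ onto the eigenspace of level $k$ of $H(mT,q)$. It is a real function. Since all levels are integers,
\begin{equation}\label{eq:fourier}
F=\frac1{2\pi}\int_{-\pi}^{\pi}e^{-\ii k\theta}\,U_\theta^{\otimes T}\Psi\,d\theta.
\end{equation}

The next lemma is the heart of the proof. It determines the sign of $F$ on the typical part of a cell, and also one step outside the cell, where $\Psi$ vanishes.

\begin{lemma}\label{lem:sign}
There is a constant $C_0>0$ with the following property. Let $T\to\infty$, with $r:=k-T\bar\lambda$ confined to a bounded interval. Let $x\in\mathcal C_w$ satisfy $\Delta(x)\le2\eps$.
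\begin{itemize}
\item[(i)] For some $\kappa>0$, we have $F(x)=\kappa\,\big(\eps-\Delta(x)+o(1)\big)$.
\item[(ii)] If $y\sim x$ and $y\notin\mathcal C_w$, then for some $\kappa>0$ and some real $r'$ with $|r'-r|\le C_0$, we have
\[F(y)=-\kappa\,\big(r'(\eps-\Delta(x))+2\Gamma(x)+o(1)\big).\]
\end{itemize}
The terms $o(1)$ are uniform in $w$, $x$, $y$, and $r$. The constant $C_0$ does not depend on the interval.
\end{lemma}

\begin{proof}
In (i), put $y=x$ and $\mathcal I=\{1,\ldots,T\}$. In (ii), the vertex $y$ arises from $x$ by replacing one entry $x_s$ by a neighbour $z\notin D_{w_s}$. Since the family is separated, $z\notin D$. In this case put $\mathcal I=\{1,\ldots,T\}\setminus\{s\}$. In both cases, let $\Omega=\prod_{t\in\mathcal I}u(x_t)>0$, and write $\Delta=\Delta(x)$ and $\Gamma=\Gamma(x)$.

\smallskip
\textbf{Step 1}: Reduction to small $\theta$. The coefficients of the tensors in $\Psi$ have total absolute value at most $\eps+J$. Apply $U_\theta^{\otimes T}$ to one of these tensors and evaluate at $y$. All but at most three of the factors have the form $(U_\theta u)(x_t)$, of modulus $u(x_t)|a(x_t,\theta)|$. The others have modulus at most $1$. By Lemma \ref{lem:decay}(ii),
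\[|(U_\theta^{\otimes T}\Psi)(y)|=O\big(\Omega\,e^{-c_0T\theta^2/4}\big).\]
Thus the range $|\theta|>T^{-2/5}$ in \eqref{eq:fourier} contributes $O(T^{-2})$ to $F(y)/\Omega$. From now on $|\theta|\le T^{-2/5}$, and all integrals are taken over this range.

\smallskip
\textbf{Step 2}: Expansions. Define
\[A(\theta):=e^{-\ii k\theta}\prod_{t\in\mathcal I}\frac{(U_\theta u)(x_t)}{u(x_t)},\qquad\beta:=\sum_{t\in\mathcal I}\sigma(x_t).\]
By Lemma \ref{lem:decay}(i), we have $c_0T/4\le\beta=O(T)$ for large $T$. We also have $\sum_{t\in\mathcal I}\lambda(x_t)=T\bar\lambda+O(1)$ and $T|\theta|^3\le T^{-1/5}$. So \eqref{eq:taylor} yields
\begin{equation}\label{eq:A}
A(\theta)=e^{-\ii r\theta}\,e^{-\beta\theta^2/2}\,\big(1+O(|\theta|+T|\theta|^3)\big).
\end{equation}
In particular, $A(\theta)=e^{-\beta\theta^2/2}(1+o(1))$ uniformly on our range. For $v\in D$, it follows from \eqref{eq:local} that
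\[b_j(v,\theta):=\frac{(U_\theta\psi_j)(v)}{(U_\theta u)(v)}=\frac{\psi_j(v)}{u(v)}(1+\ii\gamma_j\theta)+O(\theta^2).\]
Restoring the terms with $t=t'$ or with an index outside $\mathcal I$ costs $O(1/T)$ in the following sum. Hence
\begin{equation}\label{eq:G}
G(\theta):=\eps-\frac1{T^2}\sum_j\sum_{\substack{t,t'\in\mathcal I\\ t\ne t'}}b_j(x_t,\theta)\,b_j(x_{t'},\theta)=\eps-\Delta-2\ii\theta\,\Gamma+O\big(\theta^2+T^{-1}\big).
\end{equation}

\smallskip
\textbf{Step 3}: Proof of (i). Here the integrand in \eqref{eq:fourier} equals $\Omega A(\theta)G(\theta)$. By \eqref{eq:A} and \eqref{eq:G},
\[\frac{F(x)}\Omega=\frac1{2\pi}\int A\,G\,d\theta+O(T^{-2})=(2\pi\beta)^{-1/2}\big(\eps-\Delta+o(1)\big).\]

\smallskip
\textbf{Step 4}: Proof of (ii). Since $z\notin D$, we have $u(z)=\psi_j(z)=0$. Therefore
\[(U_\theta\psi_j)(z)=O(|\theta|),\qquad(U_\theta u)(z)=-\ii\mu\theta+O(\theta^2),\qquad\text{where }\ \mu=\frac1q\sum_{v\sim z}u(v).\]
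As $z\sim x_s$, we have $\mu\ge\frac1q\min_Du>0$. Only $O(T)$ tensors in $\Psi$ have a factor $\psi_j$ in position $s$, and each has coefficient $-T^{-2}$. So the integrand in \eqref{eq:fourier}, divided by $\Omega$, equals
\[A(\theta)\Big[(U_\theta u)(z)\,G(\theta)+O\Big(\frac{|\theta|}T\Big)\Big]=A(\theta)\Big[(\eps-\Delta)(U_\theta u)(z)-2\mu\Gamma\theta^2+O\Big(|\theta|^3+\frac{|\theta|}T\Big)\Big].\]
Put $\omega=(2\pi)^{-1/2}\beta^{-3/2}$, which is of exact order $T^{-3/2}$. The last error term integrates to $O(T^{-2})=o(\omega)$, and
\[\frac1{2\pi}\int\theta^2A(\theta)\,d\theta=\omega\,(1+o(1)).\]

It remains to integrate $A(\theta)(U_\theta u)(z)$. By \eqref{eq:A},
\[A(\theta)\,(U_\theta u)(z)=e^{-\ii r\theta}e^{-\beta\theta^2/2}\big(-\ii\mu\theta+O(\theta^2+T\theta^4)\big).\]
The error term integrates to $O(\omega)$, with a constant independent of $r$, because $|e^{-\ii r\theta}|=1$. The odd part of the main term integrates to zero, and its even part gives
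\[-\frac\mu{2\pi}\int\theta\sin(r\theta)\,e^{-\beta\theta^2/2}\,d\theta=-\mu\omega\,(r+o(1)).\]
Recall that $\mu$ is bounded below. So there is a constant $C_0$ such that, for large $T$,
\[\frac1{2\pi}\int A(\theta)\,(U_\theta u)(z)\,d\theta=-\mu\omega\,r'\qquad\text{with }|r'-r|\le C_0.\]
The number $r'$ is real, since replacing $\theta$ by $-\theta$ conjugates the integrand. Collecting the terms gives (ii) with $\kappa=\mu\omega\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lift}]
Let $k$ be the integer with $C_0+1\le k-T\bar\lambda<C_0+2$. Then $1\le r'\le2C_0+2$ in Lemma \ref{lem:sign}(ii). Put $\zeta=\gamma/(2C_0+2)\le\frac12$, and for each balanced word $w$ define
\[K_w:=\{x\in\mathcal C_w:\ \Delta(x)\le(1+\zeta)\eps\}.\]
We claim that, for large $T$, the function $F$ is positive at some vertex of $K_w$ and negative at every vertex outside $K_w$ that is adjacent to $K_w$.

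For each $c$, the numbers $Tu(v)^2$ with $v\in D_c$ add up to $T/N$. Rounding them to integers with the same sum, we find $x^w\in\mathcal C_w$ with $|\nu_{x^w}(v)-u(v)^2|\le1/T$ for all $v$. By \eqref{eq:chi}, $\Delta(x^w)=O(T^{-2})$. Thus $x^w\in K_w$, and $F(x^w)>0$ by Lemma \ref{lem:sign}(i).

Now let $x\in K_w$ and $y\sim x$ with $y\notin K_w$. There are two cases.

\textbf{Case 1}: $y\in\mathcal C_w$. Then $\Delta(y)=\Delta(x)+O(1/T)$, so $(1+\zeta)\eps<\Delta(y)\le2\eps$. Lemma \ref{lem:sign}(i), applied at $y$, gives $F(y)<0$.

\textbf{Case 2}: $y\notin\mathcal C_w$. If $\Delta(x)\le\eps$, then $r'\ge1\ge\gamma$ implies
\[r'(\eps-\Delta(x))+2\Gamma(x)\ge\gamma(\eps-\Delta(x))+\gamma\Delta(x)=\gamma\eps.\]
If $\eps<\Delta(x)\le(1+\zeta)\eps$, then
\[r'(\eps-\Delta(x))+2\Gamma(x)\ge-(2C_0+2)\zeta\eps+2\gamma\eps=\gamma\eps.\]
In both situations, Lemma \ref{lem:sign}(ii) gives $F(y)<0$. The claim is proved.

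In particular $F\ne0$, so $F$ is an eigenfunction of level $k$. Add to it a sufficiently small nonzero multiple of a nowhere zero eigenfunction of level $k$. The result is nowhere zero, and the strict inequalities of the claim persist. The nodal domain of $x^w$ is then contained in $K_w$. Since the cells are disjoint, different balanced words give different nodal domains.

The number of balanced words is $T!/((T/N)!)^N$. This is the largest of at most $(T+1)^N$ multinomial coefficients with sum $N^T$, which completes the proof.
\end{proof}

\section{Maximal numbers of nodal domains}\label{sec:max}

We can now state and prove our main result.

\begin{theorem}\label{thm:main}
Fix $q\ge2$. For all $n\ge k\ge1$, we have
\begin{equation}\label{eq:upper}
M_q(n,k)\le W_q(n,k)\le S_q(n,k)\le\exp\big(nR_q(k/n)\big).
\end{equation}
As $k\to\infty$, uniformly in $n\ge k$, we have
\begin{equation}\label{eq:lower}
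\log M_q(n,k)\ge(1-o(1))\,nR_q(k/n).
\end{equation}
Consequently, $\log W_q(n,k)$ and $\log S_q(n,k)$ are both $(1+o(1))\,nR_q(k/n)$.
\end{theorem}

\begin{remark}
The estimate \eqref{eq:upper} follows from the inequalities of Samorodnitsky \cite{Sam} and of Gu and Polyanskiy \cite{GP} by Pleijel's argument. We include a short proof, by the usual tensorization of entropy, to keep the paper self-contained. The new assertion is \eqref{eq:lower}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}: The upper bound]
Let $f$ have level $k$, and let $A$ be a strong nodal domain of $f$. We may assume that $f>0$ on $A$ and that $g:=f\mathbf 1_A$ has norm $1$. We have $f\le0$ at the neighbours of $A$ outside $A$. So $Lg\le Lf=kg$ on $A$, and hence $\langle Lg,g\rangle\le k$.

Let $X$ have law $g^2$. Let $X_{-t}$ denote its coordinates other than $X_t$, and let $p_t$ be the conditional law of $X_t$ given $X_{-t}$. Summing over the lines in direction $t$ gives $\langle(I-E_t)g,g\rangle=\mathbb E\,e(p_t)$. Therefore $\frac1n\sum_t\mathbb E\,e(p_t)\le k/n$, and Definition \ref{def:rate} gives $\frac1n\sum_t\mathbb E\,d(p_t)\le R_q(k/n)$. By the chain rule, and since conditioning reduces entropy,
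\[\log|A|\ge H(X)\ge\sum_tH(X_t\mid X_{-t})=n\log q-\sum_t\mathbb E\,d(p_t)\ge n\log q-nR_q(k/n).\]
The strong nodal domains are disjoint subsets of $\Z_q^n$. Together with \eqref{eq:order}, this proves \eqref{eq:upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}: The lower bound]
Let $0<\alpha\le1-\frac1q$ and $0<\eta<\min\{R_q(\alpha),\frac1q\}$. Apply Proposition \ref{prop:code} with $\eta/2$, and then Theorem \ref{thm:lift} with $T$ large. We obtain integers $n_0=mT$ and $k_0$ such that
\[1\le k_0\le n_0(\alpha+\eta)<n_0,\qquad\text{and}\qquad\log M_q(n_0,k_0)\ge n_0\big(R_q(\alpha)-\eta\big).\]

Given $n\ge k\ge1$, put
\[t=\min\Big\{\Big\lfloor\frac k{k_0}\Big\rfloor,\Big\lfloor\frac{n-k}{n_0-k_0}\Big\rfloor\Big\},\qquad k'=k-tk_0,\qquad n'=n-tn_0.\]
Then $0\le k'\le n'$. By Lemma \ref{lem:product},
\[M_q(n,k)\ge M_q(n_0,k_0)^t\,M_q(k',k')\,M_q(n'-k',0)\ge M_q(n_0,k_0)^t\,q^{k'-1}.\]
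If $t=\lfloor k/k_0\rfloor$, then $tn_0\ge k/(\alpha+\eta)-n_0$. Otherwise $n'-k'<n_0$, and so $tn_0+k'\ge n-n_0$. Since $0<R_q(\alpha)-\eta\le\log q$, in both cases we get
\begin{equation}\label{eq:all}
\log M_q(n,k)\ge\big(R_q(\alpha)-\eta\big)\min\Big\{n,\frac k{\alpha+\eta}\Big\}-(n_0+1)\log q.
\end{equation}

It suffices to prove \eqref{eq:lower} along sequences with $k\to\infty$ and $k/n\to\alpha_*\in[0,1]$. We use Lemma \ref{lem:rate}.

Suppose that $\alpha_*>0$. Take $\alpha=\min\{\alpha_*,1-\frac1q\}$, so that $R_q(\alpha)=R_q(\alpha_*)$. Letting $\eta\downarrow0$ in \eqref{eq:all}, we find $\liminf\frac1n\log M_q(n,k)\ge R_q(\alpha_*)$. Since $R_q(k/n)\to R_q(\alpha_*)>0$, this is \eqref{eq:lower}.

Suppose that $\alpha_*=0$. Then \eqref{eq:all} gives $\liminf\frac1k\log M_q(n,k)\ge(R_q(\alpha)-\eta)/(\alpha+\eta)$. Letting first $\eta\downarrow0$ and then $\alpha\downarrow0$, we see that this lower limit is at least $\rho_q$. As $nR_q(k/n)\le\rho_qk$, the proof is complete.
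\end{proof}

Combining Theorem \ref{thm:main} with Lemma \ref{lem:rate} and \eqref{eq:rho}, we obtain the following description of the two ends of the spectrum.

\begin{corollary}\label{cor:ends}
The following hold for strong and for weak nodal domains.
\begin{itemize}
\item[(i)] In every dimension, an eigenfunction of level $k$ has at most $e^{\rho_qk}$ nodal domains. The maximal number is $e^{(\rho_q+o(1))k}$ when $k\to\infty$ and $k=o(n)$. For $q=2,3,4$, the base $e^{\rho_q}$ equals $e^2$, $8$, $9$, respectively.
\item[(ii)] If $n\to\infty$ and $k\ge(1-\frac1q-o(1))n$, then the maximal number is $q^{n-o(n)}$.
\end{itemize}
\end{corollary}

\begin{example}
Consider the hypercube with $k/n\to\alpha$. Table \ref{tab} lists the limits of the $n$-th roots of three quantities: the nodal count $2^k$ of a monomial, the true maximum, and the bound $\sum_{i\le k}\binom ni$ from \cite{DGLS}.
\begin{table}[ht]
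\centering
\begin{tabular}{c|c|c|c}
$\alpha$ & \textbf{Monomial} & \textbf{Maximum} & \textbf{Courant type bound}\\ \hline
$0.10$ & $1.072$ & $1.213$ & $1.384$\\
$0.20$ & $1.149$ & $1.445$ & $1.649$\\
$0.25$ & $1.189$ & $1.564$ & $1.755$\\
$0.50$ & $1.414$ & $2$ & $2$
\end{tabular}
\caption{Growth rates per dimension on the hypercube}\label{tab}
\end{table}
\end{example}

\begin{remark}
Theorem \ref{thm:main} determines the logarithm of the maximum asymptotically. It does not give the exact value of $S_q(n,k)$ or $W_q(n,k)$ for individual $n$ and $k$.
\end{remark}

\section{Minimal numbers of nodal domains on $H(n,3)$}\label{sec:min}

For $q\ge3$ and $1\le k\le n$, Valyuzhenich and Vorob'ev \cite{VV} constructed eigenfunctions of level $k$ with exactly two strong nodal domains, except when $q=3$ and $k=n$. We show that this case is a true exception, and we find the minimum.

\begin{theorem}\label{thm:ternary}
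For every $n\ge2$, the minimal number of strong nodal domains of an eigenfunction of level $n$ on $H(n,3)$ is three.
\end{theorem}

\begin{proof}
Let $f$ have level $n$, so that it sums to zero on every line. Let $|f|$ be maximal at $v$, and assume that $f(v)>0$. On any line through $v$, the other two values add up to $-f(v)$ and are at least $-f(v)$. So both are nonpositive, and $\{v\}$ is a strong nodal domain. The line through $v$ in the first direction contains a negative vertex $y$. The line through $y$ in the second direction avoids $v$ and contains a positive vertex. Hence there are at least three strong nodal domains.

Conversely, we construct by induction a nowhere zero eigenfunction $g$ of level $n$ with exactly three nodal domains: a positive singleton $\{v\}$, a positive domain $P$ with $|P|\ge2$, and a negative domain $Q$. For $n=2$, take
\[g=\begin{pmatrix}8&-3&-5\\-3&-1&4\\-5&4&1\end{pmatrix}.\]

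Given $g$ on $\Z_3^n$, let $\mathbf e$ be a standard basis vector in whose direction $P$ contains an edge. The line through that edge has two vertices in $P$ and one in $Q$. Hence $P+\mathbf e$ meets both $P$ and $Q$, and $Q+\mathbf e$ meets $P$. Moreover $v\pm\mathbf e\in Q$. Hence $Q+\mathbf e$ contains $v$, and it meets $Q$ in $v-\mathbf e=v+2\mathbf e$. For $\delta>0$, define $f$ on $\Z_3^{n+1}$ by
\[f(x,0)=g(x),\qquad f(x,1)=\delta g(x-\mathbf e),\qquad f(x,2)=-g(x)-\delta g(x-\mathbf e).\]
It sums to zero on every line. Take $\delta$ so small that $f(x,2)$ has the sign of $-g(x)$ for all $x$.

The negative set of $f$ is the union of the connected sets
\[Q\times\{0\},\qquad(Q+\mathbf e)\times\{1\},\qquad P\times\{2\},\qquad\{(v,2)\}.\]
The second of them is adjacent to the other three, so the negative set is connected. The positive set is the union of $\{(v,0)\}$ and the connected sets
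\[P\times\{0\},\qquad(P+\mathbf e)\times\{1\},\qquad Q\times\{2\},\qquad\{(v+\mathbf e,1)\}.\]
Here the second set is adjacent to the first and the third, and the fourth is adjacent to the third. All neighbours of $(v,0)$ are negative. Thus $f$ again has exactly three nodal domains of the required kind.
\end{proof}

\end{document}
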